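\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\rN}{\mathbb{R}}
\newcommand{\uS}{\mathbb{S}}
\newcommand{\ve}{{\bf e}}
\newcommand{\intl}{\int\limits}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Streak Artifacts and Hilbert Transforms]{The Strength of Streak Artifacts in Limited Angle Tomography: A Short Proof via Hilbert Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filtered back projection of limited angle X-ray data produces streak artifacts. Their strength is governed by a theorem of L.~V.~Nguyen on the kernel of the reconstruction operator. In this article, we give a short proof of the whole theorem, including the symbol formulas. We write the operator as an ordinary pseudo-differential operator times the difference of two directional Hilbert transforms. The only estimate then needed is Taylor's formula.
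\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The task of computed X-ray tomography is to recover an attenuation function $f$ on the plane from its line integrals
$$\mR f(\theta,s)=\intl_{\rN} f(s\,\theta+t\,\theta^\perp)\,dt,\qquad (\theta,s)\in\uS^1\times\rN,$$
where $(\theta_1,\theta_2)^\perp=(-\theta_2,\theta_1)$. Let $\Lambda_s=(-\partial_s^2)^{1/2}$. When all the integrals are known, filtered back projection solves the problem (see, e.g., \cite{Nat}):
$$f(x)=\frac{1}{4\pi}\intl_{\uS^1}(\Lambda_s\mR f)(\theta,x\cdot\theta)\,d\theta.$$
With the local filter $\Lambda_s^2$ in place of $\Lambda_s$, one obtains the Lambda reconstruction, which has the singularities of $f$ sharpened by one order.

\medskip

In {\bf the limited angle problem}, the direction $\theta$ is confined to
$$\uS_\Phi=\{\pm(\cos\phi,\sin\phi):|\phi|<\Phi\},\qquad 0<\Phi<\tfrac{\pi}{2}.$$
One then back projects over $\uS_\Phi$ alone, possibly with a weight $\kappa$:
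\begin{equation}\label{E:T}
\mT_m f(x)=\frac{1}{4\pi}\intl_{\uS_\Phi}\kappa(\theta)\,(\Lambda_s^{m+1}\mR f)(\theta,x\cdot\theta)\,d\theta .
\end{equation}
Here $m\geq0$ is real, and $\kappa\in C^\infty(\uS^1)$ is even and positive on $\uS_\Phi$. The two reconstructions above correspond to $m=0$ and $m=1$. The image $\mT_mf$ may show {\bf streak artifacts} on lines perpendicular to the extreme directions
$$\ve_j=(\cos\Phi_j,\sin\Phi_j),\qquad \Phi_1=\Phi,\quad \Phi_2=-\Phi.$$

\medskip

Katsevich \cite{Kat} analyzed these artifacts for piecewise smooth $f$, and Frikel and Quinto \cite{FQ13} described their geometry in terms of wave front sets. For more general transforms and data sets, see \cite{FQ-Para,BFJQ,QR}. Nguyen \cite{Ng} found the order and the symbol of the kernel of $\mT_m$ on each of the three Lagrangians that carry its singularities. His result, Theorem~\ref{T:Main} below, bounds the strength of the artifacts for an arbitrary compactly supported distribution $f$. He streamlined the argument in \cite{Ng-W}, where he also allowed amplitudes depending on the space variables (which we do not consider). Both proofs cut the frequency plane into sectors and integrate by parts repeatedly in those that contain an edge of the data.

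\medskip

In this article, we derive the theorem from a single identity. Let
$$H_jf(x)=\frac1\pi\,\pv\intl_\rN f(x-v\,\ve_j^\perp)\,\frac{dv}{v}$$
be the Hilbert transform along the $j$-th streak direction. Then, up to an operator with smooth kernel,
\begin{equation}\label{E:factor}
\mT_m=\tfrac{i}{2}\,P\,(H_2-H_1),
\end{equation}
where $P$ is a Fourier multiplier of order $m$ with a {\bf smooth} symbol. The streaks are already displayed by the explicit kernels of $H_1$ and $H_2$, and $P$ only changes their order.

\medskip

The ingredients of this argument are classical. Cutting out a frequency sector by Hilbert transforms is a familiar device of harmonic analysis (see \cite[Chapter IV, \S4]{Stein}). In tomography it appears as the relation between differentiated back projection and Hilbert transforms, due to Gelfand and Graev \cite{GG} and used by Noo, Clackdoyle, and Pack \cite{NCP}. Proposition~\ref{P:model} is the simplest case of the rule for applying a pseudo-differential operator to a conormal distribution \cite[Section 18.2]{Ho3}; we prove it in full. Our contribution is the observation that these ingredients give all of Theorem~\ref{T:Main}. To our knowledge, they have not been used for this purpose before.

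\medskip

Section~\ref{S:MA} fixes the terminology. In Section~\ref{S:Main}, we state the theorem and compare our proof with the earlier ones. The proof itself occupies Sections~\ref{S:Model} and \ref{S:Proof}, and uses no result from \cite{Ng,Ng-W}.

\section{Background in microlocal analysis}\label{S:MA}

We write $\hat u(\xi)=\int e^{-iz\cdot\xi}u(z)\,dz$ and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. For $X$ open in a Euclidean space, the symbol class $S^r(X\times\rN^n)$ consists of the smooth functions with
$$|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C_{\alpha,\beta}\,\jb{\xi}^{r-|\beta|}$$
for all $\alpha,\beta$, locally uniformly in $x$. The symbols independent of $x$ form the class $S^r(\rN^n)$. For $p\in S^r(\rN^2)$ and a tempered distribution $u$, we define $p(D)u$ by $\widehat{p(D)u}=p\,\hat u$.

\subsection{Wave front set}
A pair $(z_0,\xi_0)$, $\xi_0\neq0$, lies outside the {\bf wave front set} $WF(u)$ when $\widehat{\varphi u}$ decays rapidly in an open cone around $\xi_0$ for some test function $\varphi$ with $\varphi(z_0)\neq0$. For a kernel $\mu(x,y)$, we put
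$$WF(\mu)'=\{(x,\xi;y,\eta):(x,\xi;y,-\eta)\in WF(\mu)\}.$$
We rely on three textbook facts, valid for every $u\in\mS'(\rN^2)$.
\begin{itemize}
\item[W.1)] If $p\in S^r(\rN^2)$, then $WF(p(D)u)\subset WF(u)$ \cite[Theorem 18.1.16]{Ho3}.
\item[W.2)] If $\hat u(\xi)=0$ for all large $\xi$ in an open cone $V$, then $WF(u)$ does not meet $\rN^2\times V$ \cite[Lemma 8.1.7]{Ho1}.
\item[W.3)] If $\mu(x,y)=u(x-y)$, then $WF(\mu)'=\{(x,\xi;y,\xi):(x-y,\xi)\in WF(u)\}$ \cite[Section 8.2]{Ho1}.
\end{itemize}

\subsection{Pseudo-differential and Fourier integral kernels}
The canonical relations that concern us are
\begin{align*}
\Delta&=\{(x,\xi;x,\xi):x\in\rN^2,\ \xi\neq0\},\\
\mC_j&=\{(x,\gamma\,\ve_j;\,x+t\,\ve_j^\perp,\gamma\,\ve_j):x\in\rN^2,\ t\in\rN,\ \gamma\neq0\},\qquad j=1,2.
\end{align*}
Our conventions are those of \cite{Ng}. The space $I^r(\Delta)$ consists of the kernels of pseudo-differential operators of order $r$. In particular, for $p\in S^r(\rN^2)$ it contains the kernel of $p(D)$, whose symbol is $p$. The space $I^r(\mC_j)$ consists of the oscillatory integrals
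\begin{equation}\label{E:FIO}
\frac{1}{(2\pi)^{3/2}}\intl_\rN e^{i(x-y)\cdot\ve_j\,\tau}A(x,y,\tau)\,d\tau,\qquad A\in S^{r+\frac12}(\rN^4\times\rN).
\end{equation}
Suppose that, for large $|\tau|$, the amplitude $A$ agrees modulo $S^{r-\frac12}$ with a function $A_0$ that is positively homogeneous of degree $r+\frac12$ in $\tau$. Then $A_0(x,x+t\,\ve_j^\perp,\tau)$ is the {\bf principal symbol} of \eqref{E:FIO}.

\begin{defi}\label{D:micro}
Let $\Gamma$ be $\Delta$ or $\mC_j$, and let $U$ be an open conic subset of $\Gamma$. A kernel $\mu$ is {\bf microlocally in $I^r(\Gamma)$ near $U$}, with (principal) symbol $\sigma$, if for every $\lambda\in U$ one can find $\mu_*\in I^r(\Gamma)$ such that $\lambda\notin WF(\mu-\mu_*)'$ and $\mu_*$ has (principal) symbol $\sigma$ in a conic neighborhood of $\lambda$.
\end{defi}

\section{The theorem, its interpretation, and the plan of the proof}\label{S:Main}

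Let $W_\Phi=\{r\theta:r\neq0,\ \theta\in\uS_\Phi\}$, and let $\chi_\Phi$ be the indicator function of $\cl(W_\Phi)$. By the Fourier slice theorem, the operator \eqref{E:T} has the Schwartz kernel
\begin{equation}\label{E:K}
\mu_m(x,y)=K(x-y),\qquad\text{where}\quad \hat K(\xi)=|\xi|^m\,\kappa(\xi/|\xi|)\,\chi_\Phi(\xi).
\end{equation}
We set $\Delta_\Phi=\{(x,\xi;x,\xi)\in\Delta:\xi\in\cl(W_\Phi)\}$ and $\varkappa(\phi)=\kappa(\cos\phi,\sin\phi)$.

\begin{theorem}[{Nguyen \cite[Theorem 3.1]{Ng}}]\label{T:Main}
The kernel $\mu_m$ satisfies
\begin{equation}\label{E:WF}
WF(\mu_m)'\subset\Delta_\Phi\cup\mC_1\cup\mC_2,
\end{equation}
and has the following structure.
\begin{itemize}
\item[a)] It is microlocally in $I^m(\Delta)$ near $\Delta\setminus(\mC_1\cup\mC_2)$, and its full symbol there is $|\xi|^m\,\kappa(\xi/|\xi|)\,\chi_\Phi(\xi)$ for large $|\xi|$.
\item[b)] Let $k\geq0$ be an integer such that $\varkappa^{(l)}(\pm\Phi)=0$ for $l<k$ and $\varkappa^{(k)}(\pm\Phi)\neq0$. Then, for $j=1,2$, it is microlocally in $I^{m-k-\frac12}(\mC_j)$ near $\mC_j\setminus\Delta$. For the phase function $(x-y)\cdot\ve_j\,\tau$, the principal symbol is
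\begin{equation}\label{E:symbol}
\sigma_0(x,x+t\,\ve_j^\perp,\tau)=\frac{(-1)^j}{\sqrt{2\pi}}\,\frac{\varkappa^{(k)}(\Phi_j)}{(i\,\sgn(\tau)\,t)^{k+1}}\,|\tau|^{m-k}.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Visible singularities and artifacts}
For orientation, we recall what is deduced from the theorem in \cite[Sections 3.1 and 3.2]{Ng}. Let $f\in\mE'(\rN^2)$. By part a), a singularity of $f$ with direction in $W_\Phi$ reappears in $\mT_mf$, stronger by $m$ Sobolev orders. By \eqref{E:WF}, any singularity of $\mT_m f$ not present in $f$ has the form $(x,\gamma\,\ve_j)$, and is generated by singularities $(x+t\,\ve_j^\perp,\gamma\,\ve_j)$ of $f$. By part b), it is at most $m-k$ orders stronger than the strongest of them.

\subsection{Plan of the proof}
The proof in \cite{Ng} splits $\hat K$ into five pieces. Four of them are rotated into a model integral with a Heaviside factor. The wave front set of the model comes from H\"ormander's theorem on homogeneous distributions. Its amplitude comes from successive integrations by parts, and a further round of them is required to show that the remainder is a symbol. The pieces are then added up again. In \cite{Ng-W} there are three pieces, and \eqref{E:WF} is obtained from a nonlinear cutoff and symbols of type $(\varrho,\delta)\neq(1,0)$; the two rounds of integration by parts remain.

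\medskip

The factorization \eqref{E:factor} replaces all of these steps. It moves the discontinuities of $\hat K$ into two sign functions, whose inverse Fourier transforms are known exactly. Away from the origin, these are smooth densities on two lines. It therefore suffices to know how a smooth multiplier acts on such a density, and this is given by an absolutely convergent integral.

\section{A model oscillatory integral}\label{S:Model}

Let $(s,v)$ be coordinates on $\rN^2$, with dual coordinates $(\tau,\eta)$. The model is
$$u(s,v)=\delta(s)\,w(v),\qquad w\in C_0^\infty(\rN).$$
It is supported on $\{s=0\}$, and $\hat u(\tau,\eta)=\hat w(\eta)$ decays rapidly in $\eta$. Hence
\begin{equation}\label{E:WFu}
WF(u)\subset\{s=0,\ \eta=0\}.
\end{equation}

\begin{prop}\label{P:model}
If $p\in S^m(\rN^2)$, then
$$p(D)u(s,v)=\frac1{2\pi}\intl_\rN e^{is\tau}a(v,\tau)\,d\tau,$$
where, for every integer $N\geq0$,
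\begin{equation}\label{E:exp}
a(v,\tau)-\sum_{l=0}^N\frac{(-i)^l}{l!}\,w^{(l)}(v)\,\partial_\eta^lp(\tau,0)\in S^{m-N-1}(\rN\times\rN).
\end{equation}
\end{prop}

\begin{proof}
Inverting the Fourier transform in $\eta$ first, we get the representation with
$$a(v,\tau)=\frac1{2\pi}\intl_\rN e^{iv\eta}\,p(\tau,\eta)\,\hat w(\eta)\,d\eta .$$
Split $p$ into its Taylor polynomial of degree $N$ in $\eta$ at $\eta=0$ and a remainder $R$. The polynomial contributes the sum in \eqref{E:exp}. Fix $\beta\geq0$ and put $r=m-N-1-\beta$. Since $\jb{\tau}\leq\jb{(\tau,\eta')}\leq\jb{\tau}\jb{\eta}$ for $|\eta'|\leq|\eta|$, Taylor's formula gives
$$|\partial_\tau^\beta R(\tau,\eta)|\leq|\eta|^{N+1}\sup_{|\eta'|\leq|\eta|}|\partial_\tau^\beta\partial_\eta^{N+1}p(\tau,\eta')|\leq C\,\jb{\tau}^{r}\jb{\eta}^{N+1+|r|}.$$
So the derivative $\partial_v^\alpha\partial_\tau^\beta$ of the contribution of $R$ is bounded by
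$$C\,\jb{\tau}^{r}\intl_\rN\jb{\eta}^{\alpha+N+1+|r|}\,|\hat w(\eta)|\,d\eta .$$
The integral is finite because $\hat w$ is a Schwartz function. This proves \eqref{E:exp}.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

\noindent\underline{\bf The factorization:} For $j=1,2$, let
$$h_j(z)=\frac{i}{2\pi}\,\delta(z\cdot\ve_j)\,\pv\frac{1}{z\cdot\ve_j^\perp},\qquad\text{so that}\quad \hat h_j(\xi)=\tfrac12\sgn(\xi\cdot\ve_j^\perp).$$
This is the convolution kernel of $\frac i2H_j$, and it is supported on the line $\ell_j=\rN\,\ve_j^\perp$. The two numbers
$$\xi\cdot\ve_2^\perp=\xi_2\cos\Phi+\xi_1\sin\Phi,\qquad \xi\cdot\ve_1^\perp=\xi_2\cos\Phi-\xi_1\sin\Phi$$
have opposite signs exactly when $\xi\in W_\Phi$, and then the first has the sign of $\xi_1$. Therefore, for $\xi$ not parallel to $\ve_1$ or $\ve_2$,
$$\hat h_2(\xi)-\hat h_1(\xi)=\sgn(\xi_1)\,\chi_\Phi(\xi).$$
Since $\Phi<\frac\pi2$, we have $\xi_1\neq0$ on $\cl(W_\Phi)\setminus0$. Cutting off near the origin and near the axis $\xi_1=0$, we can thus choose $p\in S^m(\rN^2)$ with
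\begin{equation}\label{E:p}
p(\xi)=\sgn(\xi_1)\,|\xi|^m\,\kappa(\xi/|\xi|)
\end{equation}
for all $|\xi|\geq1$ in a conic neighborhood of $\cl(W_\Phi)\setminus 0$. Then $\hat K=p\,(\hat h_2-\hat h_1)$ almost everywhere on $|\xi|\geq1$, and both sides are bounded on $|\xi|\leq1$. Consequently,
\begin{equation}\label{E:key}
K-p(D)(h_2-h_1)\in C^\infty(\rN^2).
\end{equation}
This is \eqref{E:factor}, with $P=p(D)$.

\medskip

\noindent\underline{\bf Proof of \eqref{E:WF}:} Let $(z,\xi)\in WF(K)$. If $z=0$, we only note that $\xi\in\cl(W_\Phi)$, by W.2). If $z\neq0$, then \eqref{E:key} and W.1) give $(z,\xi)\in WF(h_j)$ for some $j$. Near $z$, the distribution $h_j$ has the model form of Section~\ref{S:Model}, so $z\in\ell_j$ and $\xi$ is parallel to $\ve_j$, by \eqref{E:WFu}. By W.3), the first case leads to $\Delta_\Phi$ and the second to $\mC_j$.

\medskip

\noindent\underline{\bf Proof of a):} Let $(x^*,\xi^*;x^*,\xi^*)\in\Delta\setminus(\mC_1\cup\mC_2)$. Then $\xi^*$ is parallel to neither $\ve_1$ nor $\ve_2$, so $\hat h_2-\hat h_1$ equals a constant $c$ in an open cone $V$ around $\xi^*$. Let $\mu_*\in I^m(\Delta)$ be the kernel of $c\,p(D)$. Its symbol $c\,p$ coincides with $\hat K$ for $\xi\in V$, $|\xi|\geq1$, as required. For the same reason, W.2) and W.3) give $(x^*,\xi^*;x^*,\xi^*)\notin WF(\mu_m-\mu_*)'$.

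\medskip

\noindent\underline{\bf Proof of b):} Fix a point of $\mC_j\setminus\Delta$. Its base point $(x^*,y^*)$ satisfies $y^*=x^*+t^*\ve_j^\perp$ with $t^*\neq0$. We use the orthonormal coordinates
$$z=s\,\ve_j+v\,\ve_j^\perp,\qquad \xi=\tau\,\ve_j+\eta\,\ve_j^\perp,$$
in which $z^*=x^*-y^*$ is the point $(0,-t^*)$. Choose $w\in C_0^\infty(\rN)$ equal to $\frac{i}{2\pi v}$ near $v=-t^*$, and let $u=\delta(s)\,w(v)$. Since $\ell_1\cap\ell_2=\{0\}$, we have $h_2-h_1=(-1)^ju$ near $z^*$. By \eqref{E:key} and W.1), $K-(-1)^jp(D)u$ is smooth near $z^*$. Proposition~\ref{P:model} now shows that, near $(x^*,y^*)$, the kernel $\mu_m$ differs by a smooth function from the integral $\mu_*$ of the form \eqref{E:FIO} with
$$A(x,y,\tau)=(-1)^j\sqrt{2\pi}\;a\big((x-y)\cdot\ve_j^\perp,\tau\big).$$

It remains to evaluate the terms of \eqref{E:exp}. If $y=x+t\,\ve_j^\perp$, then $v=-t$, and for $t$ near $t^*$,
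\begin{equation}\label{E:w}
\frac{(-i)^l}{l!}\,w^{(l)}(-t)=\frac{1}{2\pi\,(i\,t)^{l+1}}.
\end{equation}
For $|\tau|\geq1$ and small $\eta/\tau$, formula \eqref{E:p} and the evenness of $\kappa$ give
$$p(\tau,\eta)=\sgn(\tau)\,|\tau|^m\,g_j(\eta/\tau),\qquad g_j(\rho)=(1+\rho^2)^{m/2}\,\varkappa(\Phi_j+\arctan\rho).$$
Hence
\begin{equation}\label{E:dp}
\partial_\eta^lp(\tau,0)=\sgn(\tau)^{l+1}\,|\tau|^{m-l}\,g_j^{(l)}(0),\qquad|\tau|\geq1.
\end{equation}
By the assumption on $\varkappa$, we have $g_j^{(l)}(0)=0$ for $l<k$ and $g_j^{(k)}(0)=\varkappa^{(k)}(\Phi_j)$. So, for $N=k$ and $|\tau|\geq1$, the sum in \eqref{E:exp} reduces to its last term, which is homogeneous of degree $m-k$. It follows that $A\in S^{m-k}(\rN^4\times\rN)$, that is, $\mu_*\in I^{m-k-\frac12}(\mC_j)$. The principal symbol near $(x^*,y^*)$ is $(-1)^j\sqrt{2\pi}$ times the product of \eqref{E:w} and \eqref{E:dp} with $l=k$. This is \eqref{E:symbol}, and the proof is complete. \qed

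\begin{rem}
Keeping all the terms of \eqref{E:exp}, we obtain the complete expansion of the amplitude near $(x^*,y^*)$:
$$A(x,x+t\,\ve_j^\perp,\tau)\sim\frac{(-1)^j}{\sqrt{2\pi}}\sum_{l\geq0}\frac{g_j^{(l)}(0)}{(i\,\sgn(\tau)\,t)^{l+1}}\,|\tau|^{m-l}.$$
Only the derivatives of $\varkappa$ at $\Phi_j$ enter, so the orders of vanishing at $\Phi$ and $-\Phi$ may differ. The positivity of $\kappa$ was not used.
\end{rem}

\end{document}
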